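\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\srank}{\operatorname{srank}}
\newcommand{\prank}{\operatorname{prank}}
\newcommand{\oprank}{\operatorname{oprank}}

\title[Partition ranks and hyperdeterminants: a short proof]
{Partition ranks and Cayley's first hyperdeterminant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amanov and Yeliussizov showed that a tensor with nonzero first hyperdeterminant has full odd partition rank, and hence full slice rank if its order is even. We deduce this directly from the definition of the hyperdeterminant, using one transposition. The argument is the same for all orders and needs no identities for minors. With a $p$-cycle in place of the transposition it also gives their bound on the partition rank in characteristic $p$, which we show to be sharp.
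\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensors and ranks}
Fix a field $\mathbb{F}$ and integers $d \ge 2$, $n \ge 1$, and put $[n] = \{1,\ldots,n\}$. A \emph{$d$-tensor} is a function $T : [n]^d \to \mathbb{F}$, and $\mathsf{T}^d(n)$ is the space of all such functions. For $x \in [n]^d$ and $B \subseteq [d]$ we write $x_B = (x_b)_{b \in B}$ and $\overline{B} = [d] \setminus B$.

Let $B$ be a nonempty subset of $\{2,\ldots,d\}$. We say that $T$ \emph{splits along} $B$ if there are functions $Y, Z$ such that
\[
T(x) = Y(x_{\overline{B}})\, Z(x_B) \qquad \text{for all } x \in [n]^d.
\]
Every partition of $[d]$ into two blocks arises in this way, with $B$ the block that avoids $1$.

Each of the following ranks of $T$ is the least number of \emph{simple} tensors with sum $T$. They differ in which tensors count as simple.
\begin{itemize}
\item For the \emph{rank}, $\rank(T)$, these are products $v_1(x_1) \cdots v_d(x_d)$.
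\item For Tao's \emph{slice rank} \cite{tao}, $\srank(T)$, they split along a set of size $1$ or $d-1$.
\item For Naslund's \emph{partition rank} \cite{nas}, $\prank(T)$, they split along a set of any size.
\item For the \emph{odd partition rank} of Amanov and Yeliussizov \cite{ay}, $\oprank(T)$, they split along a set of odd size.
\end{itemize}
The set $B$ may vary from one summand to another.

A product $v_1(x_1)\cdots v_d(x_d)$ splits along $\{2\}$. So does each of the $n$ tensors obtained from $T$ by keeping only the entries with a given value of $x_2$, and these add up to $T$. Also, $1$ and $d-1$ are both odd when $d$ is even. Hence
\begin{equation}\label{eq:compare}
\oprank(T) \le \min\{n, \rank(T)\}, \qquad
\oprank(T) \le \srank(T) \le n \ \text{ for even } d.
\end{equation}

\subsection{Hyperdeterminants}
Let $\Sigma$ be the set of tuples $\sigma = (\sigma_1,\ldots,\sigma_d)$ of permutations of $[n]$ with $\sigma_1 = \mathrm{id}$. Put
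\[
\sigma(i) = (\sigma_1(i),\ldots,\sigma_d(i)) \in [n]^d, \qquad
\sgn(\sigma) = \sgn(\sigma_1)\cdots\sgn(\sigma_d).
\]
\emph{Cayley's first hyperdeterminant} \cite{cay} of $T \in \mathsf{T}^d(n)$ is
\begin{equation}\label{eq:det}
\det(T) = \sum_{\sigma \in \Sigma} \sgn(\sigma) \prod_{i=1}^n T(\sigma(i)).
\end{equation}
As in \cite{ay}, this formula is used for odd $d$ as well as for even $d$.

\subsection{Rank bounds from hyperdeterminants}
The purpose of this note is to give a short proof of the main theorem of \cite{ay}.

\begin{theorem}[=Theorem~\ref{thm:odd}; {\cite[Thm.~1.1]{ay}}]\label{thm:intro1}
If $T \in \mathsf{T}^d(n)$ and $\oprank(T) < n$, then $\det(T) = 0$. Thus a tensor with $\det(T) \ne 0$ has $\oprank(T) = n$ and $\rank(T) \ge n$, and for even $d$ it has $\srank(T) = n$.
\end{theorem}

The proof in \cite{ay} passes through subtensors. For even $d$, a minor summation formula (see \cite{lt}) is established and iterated, which expresses $\det(T)$ through minors of the simple summands. A sign-reversing involution shows that their minors of size $2$ vanish, and a Laplace expansion carries this to larger minors. Odd $d$ is then handled by lifting $T$ to a tensor of order $d+1$.

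Two ideas of that proof are kept here: the pigeonhole count of \cite[Lemma~4.1]{ay}, and the exchange of the odd block of coordinates, applied in \cite[Lemma~4.4]{ay} to one simple tensor of size $2$. Our observation is that, once a summand has been chosen in each factor of \eqref{eq:det}, this exchange makes sense on all of $\Sigma$. The minor summation formula, the Laplace expansion, the passage to larger minors and the distinction between even and odd $d$ then all become unnecessary. For $d = 2$, what remains is the textbook proof that a product of an $n \times r$ and an $r \times n$ matrix has zero determinant when $r < n$.

We know of no other proof of Theorem~\ref{thm:intro1} in full. As explained in \cite{ay}, its slice rank case also follows from the instability of tensors whose slice rank is not full \cite{blasiak}. That route does not reach the odd partition rank, which can equal $1$ for a tensor of full slice rank \cite[Ex.~4.8(b)]{ay}. More recently, Ahmadi and Norouzi applied the theorem to triangular tensors \cite{an1}, and determined the slice rank of tensors in echelon form by a method that avoids hyperdeterminants \cite{an2}.

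The same argument gives the second rank bound of \cite{ay}.

\begin{theorem}[cf.\ Theorem~\ref{thm:mixed}; {\cite[Thm.~1.2]{ay}}]\label{thm:intro2}
Suppose $\mathbb{F}$ has characteristic $p > 0$. If $T \in \mathsf{T}^d(n)$ and $\prank(T) < n/(p-1)$, then $\det(T) = 0$.
\end{theorem}

We prove it in a slightly finer form that counts odd and even blocks separately. Example~\ref{ex:sharp} shows that the bound is sharp for all $d \ge 3$, all $n$ and all $p$. None of our proofs uses a result from the literature.

\section{Bounding ranks by cancellation}

\subsection{The expansion}
Let $T = T_1 + \cdots + T_r$, where $T_\ell$ splits along $B_\ell$. Substitute this sum into \eqref{eq:det} and multiply out, writing $c(i)$ for the summand chosen in the $i$-th factor. We get
\begin{equation}\label{eq:expand}
\det(T) = \sum_{c : [n] \to [r]} D_c, \qquad
D_c = \sum_{\sigma \in \Sigma} \sgn(\sigma) \prod_{i=1}^n T_{c(i)}(\sigma(i)).
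\end{equation}

\subsection{The odd partition (and slice) rank}

\begin{theorem}\label{thm:odd}
If $T \in \mathsf{T}^d(n)$ and $\oprank(T) < n$, then $\det(T) = 0$. Thus a tensor with $\det(T) \ne 0$ has $\oprank(T) = n$ and $\rank(T) \ge n$, and for even $d$ it has $\srank(T) = n$.
\end{theorem}

The one step needed is an analogue of the fact that a matrix with two proportional rows has zero determinant.

\begin{lemma}\label{lem:odd}
If $c(u) = c(v) = \ell$ for some $u \ne v$, and $|B_\ell|$ is odd, then $D_c = 0$.
\end{lemma}

\begin{proof}
Write $B = B_\ell$ and $T_\ell(x) = Y(x_{\overline{B}})\, Z(x_B)$, and let $\tau$ be the transposition $(u\ v)$. For $\sigma \in \Sigma$ define $\sigma'$ by
\begin{equation}\label{eq:move}
\sigma'_b = \sigma_b \circ \tau \ \text{ for } b \in B, \qquad
\sigma'_b = \sigma_b \ \text{ for } b \notin B.
\end{equation}
Since $1 \notin B$, the map $\sigma \mapsto \sigma'$ is an involution of $\Sigma$. Since $|B|$ is odd, it reverses $\sgn(\sigma)$ and so has no fixed points. In the product $\prod_i T_{c(i)}(\sigma(i))$ it does not affect the factors with $i \ne u,v$. In the remaining two,
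\[
Y(\sigma(u)_{\overline{B}})\, Z(\sigma(u)_B) \cdot Y(\sigma(v)_{\overline{B}})\, Z(\sigma(v)_B),
\]
it only exchanges the two values of $Z$. Hence the terms of $D_c$ cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Take a decomposition with $r < n$ and all $|B_\ell|$ odd. No map $c : [n] \to [r]$ is injective, so every $D_c$ in \eqref{eq:expand} is zero by Lemma~\ref{lem:odd}. The second sentence of the theorem follows from \eqref{eq:compare}.
\end{proof}

\subsection{The partition rank}

\begin{theorem}\label{thm:mixed}
Suppose $\mathbb{F}$ has characteristic $p > 0$. Let $T \in \mathsf{T}^d(n)$ be a sum of $s$ tensors that split along sets of odd size and $t$ tensors that split along sets of even size. If $s + (p-1)t < n$, then $\det(T) = 0$. In particular, this holds when $\prank(T) < n/(p-1)$.
\end{theorem}

For even blocks we use a longer cycle.

\begin{lemma}\label{lem:even}
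In characteristic $p > 0$, if $c$ takes the value $\ell$ at least $p$ times and $|B_\ell|$ is even, then $D_c = 0$.
\end{lemma}

\begin{proof}
Keep the notation $B, Y, Z$ from the proof of Lemma~\ref{lem:odd}, but let $\tau$ be a $p$-cycle on $p$ elements of $c^{-1}(\ell)$. As $B$ is nonempty, \eqref{eq:move} now defines a permutation of $\Sigma$ all of whose orbits have size $p$. It preserves $\sgn(\sigma)$, because $|B|$ is even. It also preserves $\prod_i T_{c(i)}(\sigma(i))$, because it only permutes $p$ values of $Z$ in this product. So each orbit contributes $p$ equal terms to $D_c$, and their sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Since $n > s + (p-1)t$, every map $c$ in \eqref{eq:expand} either takes some value $\ell$ with $|B_\ell|$ odd at least twice, or takes some value $\ell$ with $|B_\ell|$ even at least $p$ times. Hence $D_c = 0$ by Lemma~\ref{lem:odd} or Lemma~\ref{lem:even}. For the last claim, note that $s + (p-1)t \le (p-1)(s+t)$.
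\end{proof}

\subsection{An example}
The following tensors are direct sums of products of two identity tensors. Such products appear in \cite[Ex.~4.8(a), 4.9]{ay}.

\begin{example}\label{ex:sharp}
Let $d \ge 3$ and let $\mathbb{F}$ have characteristic $p > 0$. Partition $[n]$ into nonempty sets $C_1,\ldots,C_r$ of size at most $p-1$. Put $T = T_1 + \cdots + T_r$, where
\[
T_\ell(x) =
\begin{cases}
1, & \text{if } x_1 = \cdots = x_{d-2} \in C_\ell \text{ and } x_{d-1} = x_d \in C_\ell,\\
0, & \text{otherwise}.
\end{cases}
\]
Each $T_\ell$ splits along $\{d-1,d\}$, and also along $\{d\}$ if $|C_\ell| = 1$. A term of \eqref{eq:det} is nonzero exactly when $\sigma_1 = \cdots = \sigma_{d-2} = \mathrm{id}$ and $\sigma_{d-1} = \sigma_d$ maps every $C_\ell$ to itself. Each such term equals $1$, so
\[
\det(T) = |C_1|! \cdots |C_r|! \ne 0.
\]
Taking $s$ singletons and $t$ sets of size $p-1$ shows that the conclusion of Theorem~\ref{thm:mixed} can fail when $s + (p-1)t = n$. Taking $r = \lceil n/(p-1) \rceil$ shows that the least partition rank of a tensor in $\mathsf{T}^d(n)$ with nonzero hyperdeterminant is exactly $\lceil n/(p-1) \rceil$.
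\end{example}

\subsection{Remarks}

\begin{remark}
No division occurs in the proofs. Theorem~\ref{thm:odd} therefore holds over every commutative ring, and Theorem~\ref{thm:mixed} over every commutative ring of prime characteristic $p$. This is the generality noted in \cite[Remark~4.7]{ay}.
\end{remark}

\begin{remark}
The expansion \eqref{eq:expand} is valid for arbitrary summands, and it also yields the general criterion \cite[Lemma~4.1]{ay}, now for odd $d$ too. The criterion says that $\det(T_1 + \cdots + T_r) = 0$ if $(k-1)r < n$ and all $k \times \cdots \times k$ subtensors of all $T_\ell$ have zero hyperdeterminant. Indeed, each $c$ takes a constant value $\ell$ on some $k$-element set $J$. Group the terms of $D_c$ according to the points $\sigma(i)$ with $i \notin J$. Within a group the sets $\sigma_b(J)$ are fixed. The terms of the group add up to $\pm\prod_{i \notin J} T_{c(i)}(\sigma(i))$ times the hyperdeterminant of the restriction of $T_\ell$ to $J \times \sigma_2(J) \times \cdots \times \sigma_d(J)$, which is zero.
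\end{remark}

\end{document}
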